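\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{mainA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Alg}{\mathbb A}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\Parts}{\mathscr P^\ell_n}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\sts}{\mathsf s}
\newcommand{\stt}{\mathsf t}
\newcommand{\stu}{\mathsf u}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bd}{\mathbf d}
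\newcommand{\la}{\lambda}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cellular bases from corners of chambers]{Integral graded cellular bases of cyclotomic Hecke algebras from corners of chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bowman's theorem that every charge determines an integral graded cellular basis of the cyclotomic quiver Hecke algebra. The cells are read off from the top corners of the chambers of a hyperplane arrangement.
\end{abstract}

\maketitle

\section*{Introduction}

At an $e$th root of unity, the Hecke algebra of type $G(\ell,1,n)$ depends on its charge only modulo $e$. Yet each lift of the charge to the integers has its own ordering on multipartitions and its own degree function on tableaux. Bowman \cite{Bow} proved that each of these comes from a cellular basis defined over $\ZZ$. This note gives a short proof of his theorem.

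Fix $e\geq2$, $\ell,n\geq1$ and a charge $\sigma=(e;\sigma_0,\dots,\sigma_{\ell-1})$ with $\sigma_m\in\ZZ$. Let $\underline s$ be its reduction modulo $e$, and let $\HH_n^\Bbbk(\underline s)$ be the cyclotomic quiver Hecke algebra over a commutative ring $\Bbbk$, with its usual anti-involution $*$. If $\Bbbk$ is a field containing a primitive $e$th root of unity $\xi$, this algebra is isomorphic to the cyclotomic Hecke algebra with parameters $\xi$ and $\xi^{\sigma_0},\dots,\xi^{\sigma_{\ell-1}}$ \cite[Main Theorem]{BK}. Webster's ordering $\rhd_\sigma$ and Uglov's degree function are recalled in Section \ref{sec:comb}.

\begin{mainA}[Bowman]
For every charge $\sigma$ and every commutative ring $\Bbbk$, the algebra $\HH_n^\Bbbk(\underline s)$ has a graded cellular basis
\[
\{A^\sigma_{\sts\stt}\mid \la\in\Parts,\ \sts,\stt\in\Std(\la)\}
\]
with respect to $\rhd_\sigma$, and hence also with respect to Lusztig's $\mathbf a_\sigma$-order. That is, these elements form a $\Bbbk$-basis and:
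\begin{enumerate}[label=$(\roman*)$]
\item $A^\sigma_{\sts\stt}$ is homogeneous of degree $\deg(\sts)+\deg(\stt)$;
\item $(A^\sigma_{\sts\stt})^*=A^\sigma_{\stt\sts}$;
\item for $g\in\HH_n^\Bbbk(\underline s)$ there are scalars $r_{\sts\stu}(g)$, independent of $\stt$, such that
$gA^\sigma_{\sts\stt}\equiv\sum_{\stu\in\Std(\la)}r_{\sts\stu}(g)A^\sigma_{\stu\stt}$ modulo the span of the basis elements of shapes $\mu\rhd_\sigma\la$.
\end{enumerate}
\end{mainA}

The basis is explicit (Definition \ref{def:basis}). We realise the quiver Hecke algebra by paths between the chambers of an arrangement in $\RR^n$. A path through a chamber which is unbounded above is zero in the cyclotomic quotient. Every other chamber has a greatest point, its \emph{top corner}, and we filter the algebra by these corners. Near a corner the arrangement is that of the quiver $A_\infty$ in level one, whatever $e$ and $\sigma$ may be. There a three-case induction shows that at most one chamber survives, and that the survivors are labelled by multipartitions. Spanning and cellularity follow at once, and a dimension bound gives linear independence.

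The only results we quote in the proof are the polynomial representation and standard basis of the non-cyclotomic quiver Hecke algebra, and textbook facts on divided differences and tableaux. We do not treat the quasi-hereditary covers or the applications in \cite{Bow}.

\smallskip
\noindent{\bf Antecedents:}
\begin{itemize}[leftmargin=*]
\item {\sf Earlier proofs.} For asymptotic charges the theorem is due to Hu--Mathas \cite{HM} and, over $\ZZ$, to Li \cite{Li}; see also \cite{EM}. For general charges the basis, and the idea of pulling strands to one side, go back to Webster \cite{Web17}. Bowman's proof straightens diagrams in Webster's algebra. Mathas--Tubbenhauer \cite{MT} simplified it by first building affine cellular bases of weighted KLRW algebras and then passing to quotients. Both proofs move individual strands using the diagrammatic relations. Our contribution is the localisation at top corners in Section \ref{sec:corners}. Together with the use of operators in place of relations, it removes the right justification, the brick calculus, the semistandard tableaux and the matching of presentations used in \cite{Bow}.

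\item {\sf Borrowed ideas.} The category of Section \ref{sec:chambers} is a weighted KLR algebra in its polynomial representation \cite{Web19}, written in terms of chambers as in \cite{WebK}. The divisibility argument of Proposition \ref{prop:basis} is in the spirit of \cite{GKV}. Ordering bounded chambers by their maximal vertices comes from the hypertoric algebras of Braden--Licata--Proudfoot--Webster \cite{BLPW}. The induction in Proposition \ref{prop:local} is the quiver Hecke form of an argument of Okounkov--Vershik \cite{OV}; compare the semisimple case in \cite{Mat}. Proposition \ref{prop:dim} uses the elementary, right exact, part of a sequence of Kang--Kashiwara \cite{KK}.
\end{itemize}

\section{Charged combinatorics}\label{sec:comb}

Put $\kappa_m=\sigma_m-m/\ell$ for $0\leq m<\ell$. A {\sf diagonal} is a number $d\in\frac1\ell\ZZ$. It is uniquely of the form $\kappa_m+k$ with $k\in\ZZ$, and its {\sf residue} is $\sigma_m+k$ modulo $e$. Two diagonals are {\sf linked} if they differ by $1$.

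We identify an $\ell$-partition $\la\in\Parts$ with its set of boxes $(r,c,m)$, in row $r$ and column $c$ of component $m$. The box $(r,c,m)$ lies on the diagonal $\kappa_m+c-r$ and has the residue of that diagonal. One box is {\sf to the left} of another if its diagonal is smaller. A {\sf standard tableau} $\stt\in\Std(\la)$ is a bijection $\la\to\{1,\dots,n\}$ which increases along rows and columns.

\begin{defn}
We write $\la\trianglelefteq_\sigma\mu$ if there is a residue preserving bijection $\mu\to\la$ which either fixes each box or sends it to a box on its left. Lusztig's $\mathbf a_\sigma$-order is obtained by dropping the condition on residues \cite[Section 1]{Bow}, so it refines $\trianglelefteq_\sigma$.
\end{defn}

\begin{defn}
Let $\stt\in\Std(\la)$. For a box $\alpha\in\la$, let $\nu$ consist of the boxes with entries less than $\stt(\alpha)$. Among the boxes to the left of $\alpha$ with the same residue as $\alpha$, count the addable boxes of $\nu$ minus the removable boxes of $\nu$. The sum of these numbers over all $\alpha$ is $\deg(\stt)$.
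\end{defn}

Using $\nu\cup\{\alpha\}$ in place of $\nu$, as in \cite{Bow}, gives the same number, since linked diagonals have different residues. We need three elementary facts. First, a multipartition $\nu$ is determined by the numbers $n_d$ of its boxes on the diagonals $d$. Second,
\begin{equation}\label{eq:h}
h_d(\nu):=\#\{m\mid\kappa_m=d\}+n_{d-1}+n_{d+1}-2n_d=
\begin{cases}
1&\text{if $\nu$ has an addable box on $d$,}\\
-1&\text{if $\nu$ has a removable box on $d$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Third, two boxes on equal or linked diagonals are comparable: one has both its row and column index at most those of the other. They therefore occur in the same order in every standard tableau.

\section{The quiver Hecke algebras}\label{sec:klr}

For $i,j\in\ZZ/e\ZZ$, put $\Lambda_i=\#\{m\mid\sigma_m\equiv i\}$ and $C_{ij}=2\delta_{i,j}-\delta_{j,i+1}-\delta_{i,j+1}$. Put $Q_{ii}=0$ and
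\[
Q_{ij}(u,v)=(v-u)^{\delta_{j,i+1}}(u-v)^{\delta_{i,j+1}}\qquad(i\neq j).
\]

\begin{defn}
The ring $R_n$ is generated by $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and orthogonal idempotents $e(\bi)$ with sum $1$, indexed by the {\sf words} $\bi\in(\ZZ/e\ZZ)^n$. The $y_k$ commute with each other and with the $e(\bi)$. The element $\psi_k$ commutes with $y_l$ for $l\neq k,k+1$ and with $\psi_l$ for $|k-l|>1$. With $Q=Q_{i_ki_{k+1}}$, the remaining relations are
\begin{gather*}
\psi_ke(\bi)=e(s_k\bi)\psi_k,\qquad \psi_k^2e(\bi)=Q(y_k,y_{k+1})e(\bi),\\
(\psi_ky_{k+1}-y_k\psi_k)e(\bi)=(y_{k+1}\psi_k-\psi_ky_k)e(\bi)=\delta_{i_k,i_{k+1}}e(\bi),\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)e(\bi)=\delta_{i_k,i_{k+2}}\frac{Q(y_{k+2},y_{k+1})-Q(y_k,y_{k+1})}{y_{k+2}-y_k}\,e(\bi).
\end{gather*}
Let $\II_n$ be the ideal generated by $f=\sum_\bi y_1^{\Lambda_{i_1}}e(\bi)$, and put $\HH_n^\Bbbk(\underline s)=\Bbbk\otimes_\ZZ(R_n/\II_n)$.
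\end{defn}

The signs are those of \cite{BK}. The grading is given by $\deg e(\bi)=0$, $\deg y_k=2$ and $\deg\psi_ke(\bi)=-C_{i_ki_{k+1}}$, and the anti-involution $*$ fixes the generators. Order the residues as $0<1<\dots<e-1$. We use two standard facts \cite[\S2.3]{KL}, \cite[\S3.2]{Rou}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The ring $R_n$ acts on $\bigoplus_\bi\ZZ[y_1,\dots,y_n]e(\bi)$, with $y_k$ and $e(\bi)$ acting in the obvious way. The element $\psi_ke(\bi)$ acts as $(y_{k+1}-y_k)^{-1}(1-s_k)$ if $i_k=i_{k+1}$, as $s_k\circ Q(y_k,y_{k+1})$ if $i_k<i_{k+1}$, and as $s_k$ if $i_k>i_{k+1}$.
\item\label{R2} For any choice of reduced words, the elements $\psi_wy_1^{b_1}\cdots y_n^{b_n}e(\bi)$ with $w\in\mathfrak S_n$ and $b_k\geq0$ form a $\ZZ$-basis of $R_n$.
\end{enumerate}

\section{Chambers and galleries}\label{sec:chambers}

Fix residues $\rho_1\leq\dots\leq\rho_n$. Until Section \ref{sec:dim}, all words are rearrangements of $\rho$, and the multiset of residues of every $\ell$-partition of $n$ is $\rho$. Nothing is lost, as $R_n$ is the direct product of the corresponding subrings. The stabiliser $W\leq\mathfrak S_n$ of $\rho$ acts on $\RR^n$ and on $P=\ZZ[u_1,\dots,u_n]$ by permuting indices.

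\subsection{The arrangement}
There are three kinds of {\sf walls} in $\RR^n$:
\begin{itemize}[leftmargin=*]
\item {\sf mirrors} $x_a=x_b$, for $a<b$ and $\rho_a=\rho_b$;
\item {\sf ghost walls} $x_b-x_a=\delta$, for $\rho_a<\rho_b$ and $\delta=\pm1$ with $\rho_b\equiv\rho_a+\delta$, with {\sf label} $\delta(u_b-u_a)$;
\item {\sf red walls} $x_a=\kappa_m$, for $\rho_a\equiv\sigma_m$, with {\sf label} $u_a$.
\end{itemize}
The {\sf positive side} of a ghost or red wall is where the left-hand side of its equation is larger. All of these data are $W$-equivariant. Walls with proportional labels are parallel and have their positive sides in the same direction, even if $e=2$.

A {\sf chamber} is a component of the complement of the walls. It is {\sf sorted} if $x_a>x_b$ on it whenever $a<b$ and $\rho_a=\rho_b$. Each chamber is moved to a sorted one by a unique element of $W$. A {\sf gallery} is a sequence of chambers in which consecutive terms share a facet. It is {\sf minimal} if it crosses each wall at most once. A generic line segment gives a minimal gallery between any two chambers. There is a minimal gallery from $X$ to $X''$ through $X'$ whenever no wall separates $X'$ from both $X$ and $X''$.

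\subsection{The category of paths}
For $\rho_a=\rho_{a+1}$, let $\partial_a=(u_{a+1}-u_a)^{-1}(1-s_a)$.

\begin{defn}
The objects of the category $\Alg$ are the sorted chambers. The group $\Alg(X,X')$ of morphisms from $X$ to $X'$ consists of the operators on $P$ which are sums of composites of the following:
\begin{itemize}[leftmargin=*]
\item multiplication by a polynomial, from $X$ to $X$;
\item $\partial_a$, from $X$ to $X$, if $X$ has a facet on the mirror $x_a=x_{a+1}$;
\item for chambers $X^-$ and $X^+$ sharing a facet on a wall with label $L$, with $X^+$ on the positive side, multiplication by $L$ from $X^-$ to $X^+$ and the identity operator from $X^+$ to $X^-$.
\end{itemize}
\end{defn}

A gallery defines a morphism between the sorted translates of its ends. At each step, sort the current chamber and apply the generator belonging to the facet about to be crossed.

All morphisms lie in the nil-Hecke ring $\bigoplus_{w\in W}\partial_wP=\bigoplus_{w\in W}P\partial_w$. The $\partial_w$ are a basis of $K\rtimes W$ over the fraction field $K$ of $P$, and $g\partial_w=\partial_w\,w^{-1}(g)$ plus terms of smaller length for $g\in K$. The anti-automorphism $\dagger$ of $K\rtimes W$ which fixes $K$ and sends $w$ to $\operatorname{sgn}(w)w^{-1}$ sends $\partial_w$ to $\partial_{w^{-1}}$.

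For any chamber $X$, let $\Delta_X$ be the product of the labels of the walls having $X$ on their positive side. For $\phi\in\Alg(X,X')$ put
\[
\phi^*=\Delta_X\,\phi^\dagger\,\Delta_{X'}^{-1}.
\]
This fixes polynomials and interchanges the two crossings of a labelled wall. It also fixes $\partial_a$, because $\Delta_X$ is $s_a$-invariant if $X$ has a facet on the mirror of $s_a$. Hence $*$ is an anti-involution of $\Alg$.

Let $\deg u_a=2$. If $\phi\in\Alg(X,X')$ has degree $d$ as an operator, we give it degree $d+\frac12(\deg\Delta_X-\deg\Delta_{X'})$. Crossing a mirror then has degree $-2$, crossing any other wall has degree $1$, and $*$ preserves degrees.

\begin{prop}\label{prop:basis}
Let $X$ and $X'$ be sorted. For each $w\in W$, let $D_w$ be the morphism of any minimal gallery from $X$ to $w^{-1}X'$. Then the $D_w$ form a basis of $\Alg(X,X')$ as a right $P$-module.
\end{prop}

\begin{proof}
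Consider the walls separating $X$ from $w^{-1}X'$. Let $M_w$ be the product of the labels of those having $X$ on their negative side, and $M'_w$ the product of the other labels. Then $w^{-1}(\Delta_{X'})/\Delta_X=M_w/M'_w$. The polynomials $M_w$ and $M'_w$ are coprime, since parallel walls are crossed in the same direction.

The mirrors crossed by a minimal gallery spell a reduced word. Moving all polynomials to the right therefore gives $D_w=\partial_wM_w$ plus terms of smaller length, so the $D_w$ are linearly independent.

Now let $0\neq\phi=\sum_v\partial_vg_v\in\Alg(X,X')$, and let $w$ have maximal length with $g_w\neq0$. The left coefficient of $\partial_{w^{-1}}$ in $\phi^*$ is $g_wM'_w/M_w$. This is a polynomial because $\phi^*$ is a morphism, so $M_w$ divides $g_w$. Subtract $D_wg_w/M_w$ from $\phi$ and repeat.
\end{proof}

\subsection{The quiver Hecke algebra and its cyclotomic ideal}
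A {\sf numbering} is a permutation $\stt$ of $\{1,\dots,n\}$, which we also regard as the vector $(\stt(1),\dots,\stt(n))$. Its word $\bi$ is given by $i_{\stt(a)}=\rho_a$. Let $\Omega_\stt$ be the chamber containing $-N\stt$ for $N\gg0$. The numberings with word $\bi$ form a free $W$-orbit. Exactly one of them has a sorted chamber, which we call $\Omega_\bi$.

\begin{prop}\label{prop:klr}
There are graded isomorphisms $e(\bi)R_ne(\bj)\cong\Alg(\Omega_\bj,\Omega_\bi)$, compatible with products and with $*$.
\end{prop}

\begin{proof}
Let $\stt$ be the sorted numbering with word $\bj$. Identify $\ZZ[y_1,\dots,y_n]e(\bj)$ with $P$ by $y_{\stt(a)}=u_a$. The walls separating $\Omega_\stt$ from $\Omega_{s_k\stt}$ are those involving both of the exchanged coordinates. So the operator $\psi_ke(\bj)$ of \ref{R1} is the morphism of the minimal gallery between these chambers. This gives maps compatible with products, degrees and $*$. A reduced word exchanges each pair of coordinates at most once, so $\psi_we(\bj)$ comes from a minimal gallery from $\Omega_\stt$ to $\Omega_{w\stt}$. By Proposition \ref{prop:basis}, the basis \ref{R2} is sent to a basis.
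\end{proof}

We treat these isomorphisms as identifications. The {\sf top} of a chamber $X$ is
\[
\tp(X)=\bigl(\sup_{x\in X}x_1,\dots,\sup_{x\in X}x_n\bigr)\in(\RR\cup\{\infty\})^n .
\]
We compare such vectors coordinatewise, and we call $X$ {\sf unbounded} if its top has an infinite coordinate.

\begin{prop}\label{prop:unbounded}
Any element of $e(\bi)R_ne(\bj)$ which factors through an unbounded sorted chamber $X$ lies in $\II_n$.
\end{prop}

\begin{proof}
Let $\Omega^+_\stt$ be the chamber reached from $-N\stt$ by changing the coordinate $-N$ to $+N$. Only red walls are crossed. For each word $\bi'$ this gives a morphism $\pi\colon\Omega_{\bi'}\to\Omega_{\bi'}^+$ with $\pi^*\pi=fe(\bi')$. Every $\Omega_\stt$ is on the negative side of all red walls, so a minimal gallery to it from $\Omega^+_{\bi'}$ may begin by returning to $\Omega_{\bi'}$. By Proposition \ref{prop:basis},
\[
\Alg(\Omega^+_{\bi'},\Omega_\bi)=\Alg(\Omega_{\bi'},\Omega_\bi)\,\pi^*.
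\]
It therefore suffices to show that every morphism $\Omega_\bj\to X$ is a sum of morphisms which factor through some $\pi$.

Let $\Omega_\stt=\Omega_\bj$ with $\stt$ of word $\bj$, and let $X'$ be any $W$-translate of $X$. Among the coordinates which are unbounded above on $X'$, let $x_a$ have $\stt(a)$ least. Starting from $-N\stt$, increase $x_a$ to $+N$. This passes through some $\Omega_{\stt'}$ and ends in $\Omega^+_{\stt'}$. Each wall crossed compares $x_a$ with a constant, or with a coordinate that is bounded above on $X'$. Thus $X'$ lies beyond each of these walls, and our path extends to a minimal gallery from $\Omega_\bj$ to $X'$. Now apply Proposition \ref{prop:basis}.
\end{proof}

\section{Localising at a corner}\label{sec:corners}

\subsection{Corners}
A {\sf corner} is a point $p\in\RR^n$ such that each $p_a$ is a diagonal of residue $\rho_a$, and $p_a\geq p_{a+1}$ whenever $\rho_a=\rho_{a+1}$. It amounts to a multiset of diagonals. The walls through $p$ are exactly
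\begin{equation}\label{eq:local}
\begin{aligned}
x_a-p_a&=x_b-p_b&&\text{for $p_a$ and $p_b$ equal or linked,}\\
x_a-p_a&=0&&\text{for $p_a\in\{\kappa_0,\dots,\kappa_{\ell-1}\}$.}
\end{aligned}
\end{equation}
For a numbering $\stt$, let $Z_\stt$ be the chamber containing $p-\varepsilon\stt$ for small $\varepsilon>0$. It is sorted if and only if $\stt$ increases on each set of equal coordinates of $p$. Such numberings correspond to the orderings $\bd=(d_1,\dots,d_n)$ of the multiset $p$, by $d_{\stt(a)}=p_a$. For these we write $Z(\bd)=Z_\stt$ and $z_{\stt(a)}=u_a$.

\begin{lem}\label{lem:top}
If a sorted chamber $X$ has finite top $p$, then $p$ is a corner and $X=Z(\bd)$ for some ordering $\bd$ of $p$.
\end{lem}

\begin{proof}
The closure $\overline X$ is defined by inequalities of the forms $x_a\leq x_b+\delta$, $x_a\leq\kappa_m$ and $x_a\geq\kappa_m$. It is therefore closed under coordinatewise maxima, so $p\in\overline X$.

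Let $S$ be the set of $a$ such that $p_a$ is not a diagonal of residue $\rho_a$. No red wall through $p$ involves an index in $S$, and any other wall through $p$ has both or neither of its indices in $S$. Adding $\varepsilon$ to the coordinates in $S$ thus keeps $p$ in $\overline X$. Hence $S$ is empty and $p$ is a corner.

Choose $x\in X$ such that the positive numbers $p_a-x_a$ are distinct, and let $\stt$ number them in increasing order. By \eqref{eq:local}, $X=Z_\stt$.
\end{proof}

The diagonals of the boxes of $\la\in\Parts$ form a corner $p(\la)$, which determines $\la$. We index the boxes by $1,\dots,n$ in the order of the coordinates of $p(\la)$, taking the boxes of one diagonal by increasing row. Tableaux of shape $\la$ then become numberings. By \eqref{eq:local} and the comparability of boxes, all standard tableaux $\stt$ give the same sorted chamber $Z_\stt$, which we call $Z_\la$. A non-standard $\stt$ gives a different chamber, since it reverses two boxes on linked diagonals.

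For a corner $p$, let $J_{>p}$ be the ideal of $\Alg$ spanned by the morphisms which factor through chambers with top greater than $p$. It is stable under $*$.

\begin{prop}\label{prop:local}
Let $X$ be a sorted chamber whose closure contains the corner $p$. Then $u_a1_X\in J_{>p}$ for all $a$. Moreover $1_X\in J_{>p}$, unless $p=p(\la)$ and $X=Z_\la$ for some $\la\in\Parts$.
\end{prop}

\begin{proof}
We have $\tp(X)\geq p$, and there is nothing to prove if $\tp(X)>p$. By Lemma \ref{lem:top} it is enough to consider the chambers $Z(\bd)$. Write $1_\bd$ for their identity morphisms and $\equiv$ for congruence modulo $J_{>p}$. We read off five rules from \eqref{eq:local}.
\begin{enumerate}[label=(L\arabic*),leftmargin=*,itemsep=2pt]
\item\label{L1} \emph{We have $z_11_\bd\equiv0$, and $1_\bd\equiv0$ unless $d_1$ is some $\kappa_m$.} Move the coordinate $d_1-\varepsilon$ to $d_1+\varepsilon$. We arrive in a chamber with top greater than $p$. We have crossed one wall, with label $z_1$, if $d_1$ is some $\kappa_m$, and no wall otherwise.

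\item\label{L2} \emph{If $d_k$ and $d_{k+1}$ are distinct and unlinked, then $Z(\bd)=Z(s_k\bd)$, with the roles of $z_k$ and $z_{k+1}$ exchanged.}

\item\label{L3} \emph{If $d_k$ and $d_{k+1}$ are linked, then $(z_k-z_{k+1})1_\bd$ factors through $Z(s_k\bd)$.} Cross the wall between these two chambers and return.

\item\label{L4} \emph{If $d_k=d_{k+1}$ and $z_k1_\bd\equiv0$, then $1_\bd\equiv0$.} The divided difference $\partial$ in $z_k,z_{k+1}$ is an endomorphism of $Z(\bd)$. Its relations give $1_\bd\equiv z_{k+1}\partial$ and $1_\bd\equiv\partial z_{k+1}$, so $1_\bd\equiv z_{k+1}\partial^2z_{k+1}=0$.

\item\label{L5} \emph{If $d_k=d_{k+2}$ is linked to $d_{k+1}$, then $1_\bd$ is a sum of morphisms factoring through $Z(s_k\bd)$ and $Z(s_{k+1}\bd)$.} Each of these two chambers is adjacent to $Z(\bd)$ and has the divided difference $\partial$ in the variables $z_k,z_{k+2}$ of $Z(\bd)$ as an endomorphism. The chamber $Z(\bd)$ is on the positive side of one of the two separating walls, with label $L$, and on the negative side of the other, with label $L'$. Exchanging $z_k$ and $z_{k+2}$ exchanges $L$ and $L'$. Crossing, applying $\partial$ and returning gives $L\circ\partial$ and $\partial\circ L'$ respectively, and $\partial\circ L'-L\circ\partial=\partial(L')=\pm1$.
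\end{enumerate}

Call a sequence of diagonals {\sf standard} if it lists the diagonals of the entries $1,2,\dots$ of a standard tableau. We prove by induction on $k$ that, for every $\bd$,
\begin{center}
$z_k1_\bd\equiv0$, \ and \ $1_\bd\equiv0$ unless $(d_1,\dots,d_k)$ is standard.
\end{center}
This implies the proposition. The case $k=1$ is \ref{L1}. For $k>1$ we may assume that $(d_1,\dots,d_{k-1})$ is standard. Put $d'=d_{k-1}$ and $d=d_k$. Let $\nu$ and $\nu'$ be the shapes given by the first $k-2$ and $k-1$ terms.

\emph{Case 1: $d=d'$.} Then $1_\bd\equiv0$ by \ref{L4}.

\emph{Case 2: $d$ and $d'$ are distinct and unlinked.} Apply \ref{L2}, and the inductive hypothesis to $s_{k-1}\bd$. We get $z_k1_\bd\equiv0$, and $1_\bd\equiv0$ unless $h_d(\nu)=1$. Since $h_d(\nu')=h_d(\nu)$, this is the claim.

\emph{Case 3: $d$ and $d'$ are linked.} Now $h_d(\nu)=h_d(\nu')-1\leq0$. So $1_{s_{k-1}\bd}\equiv0$ by induction, and \ref{L3} gives $z_k1_\bd\equiv z_{k-1}1_\bd\equiv0$. If $h_d(\nu)=0$, then $(d_1,\dots,d_k)$ is standard. Otherwise $\nu$ has a removable box on $d$, and this was added after all other boxes of $\nu$ on $d$ and $d\pm1$. By \ref{L2} we may move it to place $k-2$, so that
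\[
(d_{k-2},d_{k-1},d_k)=(d,d',d).
\]
The orderings with $(d',d,d)$ and $(d,d,d')$ in these places have identity morphisms congruent to $0$, by \ref{L4} and induction. Hence $1_\bd\equiv0$ by \ref{L5}.
\end{proof}

\subsection{Standard tableaux}

\begin{defn}\label{def:basis}
For $\stt\in\Std(\la)$, with word $\res(\stt)$, let $A_\stt\in\Alg(Z_\la,\Omega_{\res(\stt)})$ be the morphism of any minimal gallery from $Z_\la$ to $\Omega_\stt$. For $\sts,\stt\in\Std(\la)$ put
\[
A^\sigma_{\sts\stt}=A_\sts A_\stt^*\in e(\res(\sts))\,R_n\,e(\res(\stt)).
\]
We use the same symbol for its image in $\HH_n^\Bbbk(\underline s)$.
\end{defn}

\begin{eg}
Let $e=2$, $\ell=1$, $\sigma_0=0$ and $\rho=(0,1)$. The walls are $x_1=0$ and $x_2-x_1=\pm1$. Four of the six chambers are unbounded. The other two are $Z_{(1^2)}=\Omega_{(0,1)}$ and $Z_{(2)}$, with tops $(0,-1)$ and $(0,1)$. They give the elements $e(0,1)$ and $(y_1-y_2)e(0,1)$.
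\end{eg}

\begin{rmk}
A point of $\RR^n$ records the positions of the solid strands at one height of a diagram in \cite{Bow}, and the walls record the crossings of nonzero degree. A reduced diagram traces out a minimal gallery, and the tilted Russian array of $\la$ lies in $Z_\la$. Thus, up to sign conventions, the $A^\sigma_{\sts\stt}$ are Bowman's elements, read in the polynomial representation. We will not use this comparison.
\end{rmk}

\begin{prop}\label{prop:straighten}
Modulo $J_{>p(\la)}$, the group $\Alg(Z_\la,\Omega_\bi)$ is spanned over $\ZZ$ by the $A_\stt$ with $\stt\in\Std(\la)$ and $\res(\stt)=\bi$.
\end{prop}

\begin{proof}
Put $p=p(\la)$. By Propositions \ref{prop:basis} and \ref{prop:local}, we get a spanning set modulo $J_{>p}$ by choosing one minimal gallery from $Z_\la$ to $\Omega_\stt$ for each numbering $\stt$ with word $\bi$. For standard $\stt$ we choose the gallery defining $A_\stt$.

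Suppose that $\stt$ is not standard, so $Z_\stt\neq Z_\la$. All walls separating $Z_\la$ from $Z_\stt$ pass through $p$. By \eqref{eq:local}, no wall through $p$ separates $Z_\stt$ from $\Omega_\stt$. We may therefore route the gallery through $Z_\stt$. Its first step then crosses a wall through $p$, into a chamber $X\neq Z_\la$ with $p\in\overline X$.

This wall is not a mirror. Indeed, let $\alpha=(r,c,m)$ precede $\gamma$ on a diagonal of $\la$, and put $\beta=(r,c+1,m)$. Then $x_\alpha>x_\beta-1>x_\gamma$ on $Z_\la$, so $Z_\la$ has no facet on $x_\alpha=x_\gamma$. Thus $X$ is sorted, and $1_X\in J_{>p}$ by Proposition \ref{prop:local}.
\end{proof}

\begin{prop}\label{prop:degree}
We have $\deg(A_\stt)=\deg(\stt)$ for $\stt\in\Std(\la)$.
\end{prop}

\begin{proof}
We add up the degrees of the walls separating $p(\la)-\varepsilon\stt\in Z_\la$ from $\Omega_\stt$. Assign each wall to the box with the largest entry among those it involves. Fix a box $\alpha$, and let $\nu$ consist of the boxes with smaller entries. A wall assigned to $\alpha$ has the form $x_\alpha=\kappa_m$, or $x_\alpha=x_\gamma+\delta$ with $\gamma\in\nu$ and $\delta\in\{0,\pm1\}$. At $p(\la)$, the right-hand side is a diagonal $d$ with the same residue as $\alpha$.

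The chamber $\Omega_\stt$ lies on the side where $x_\alpha$ is smaller. The point $p(\la)-\varepsilon\stt$ lies on the other side exactly when $d$ is to the left of $\alpha$. For each such $d$, the walls contribute $\#\{m\mid\kappa_m=d\}+n_{d-1}+n_{d+1}-2n_d=h_d(\nu)$. The result follows from \eqref{eq:h}.
\end{proof}

\section{The many cellular bases}

\subsection{Spanning}

\begin{prop}\label{prop:span}
Suppose that $g\in e(\bi)R_ne(\bj)$ factors through a sorted chamber $X$. Modulo $\II_n$, it is a $\ZZ$-linear combination of elements $A^\sigma_{\sts\stt}$ whose shapes $\mu$ satisfy $p(\mu)\geq\tp(X)$. In particular, the $A^\sigma_{\sts\stt}$ span $R_n/\II_n$.
\end{prop}

\begin{proof}
There are finitely many chambers, so we may use downward induction on $p=\tp(X)$. If $X$ is unbounded, apply Proposition \ref{prop:unbounded}. Otherwise $p$ is a corner in $\overline X$ by Lemma \ref{lem:top}, and the inductive hypothesis covers $J_{>p}$. By Proposition \ref{prop:local} we may assume that $p=p(\la)$ and $X=Z_\la$. Write $g=\phi_1\phi_2^*$ with $\phi_1\in\Alg(Z_\la,\Omega_\bi)$ and $\phi_2\in\Alg(Z_\la,\Omega_\bj)$, and apply Proposition \ref{prop:straighten} to $\phi_1$ and $\phi_2$. For the last statement take $X=\Omega_\bj$.
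\end{proof}

\begin{lem}\label{lem:order}
If $p(\mu)>p(\la)$, then $\mu\rhd_\sigma\la$.
\end{lem}

\begin{proof}
For each residue $i$ and diagonal $d$, the shape $\mu$ has at least as many boxes of residue $i$ on diagonals $\geq d$ as $\la$ has, and the totals agree. The same is then true of $\mu\setminus\la$ and $\la\setminus\mu$. Matching the boxes of residue $i$ in these two sets from right to left sends each box weakly to the left. It does so strictly, because no diagonal meets both sets. Extend this bijection by the identity on $\la\cap\mu$.
\end{proof}

\subsection{A dimension bound}\label{sec:dim}
We now allow all words again. The following bound does not involve the lift $\sigma$. It is immediate from the isomorphism of \cite{BK} over $\mathbb C$ and the dimension of the cyclotomic Hecke algebra \cite{AK}, but it also has a short direct proof.

\begin{prop}\label{prop:dim}
We have $\dim\HH_n^\QQ(\underline s)\geq\ell^nn!$.
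\end{prop}

\begin{proof}
Work over $\QQ$ and write $\HH_n=\HH_n^\QQ(\underline s)$, which is finite-dimensional by Proposition \ref{prop:span}. Clearly $\dim\HH_1=\ell$, so let $n>1$. Put $U=R_n(\II_{n-1}\otimes1)$ and $U'=R_n(1\otimes\II_{n-1})$, where $\otimes$ denotes juxtaposition. By \ref{R2},
\[
R_n/U=\bigoplus_{k=1}^n\psi_k\cdots\psi_{n-1}(\HH_{n-1}\otimes R_1),\qquad
R_n/U'=\bigoplus_{k=1}^n\psi_{k-1}\cdots\psi_1(R_1\otimes\HH_{n-1}).
\]
Let $\theta=f\psi_1\cdots\psi_{n-1}$. We have $R_n=\sum_k(R_1\otimes R_{n-1})\psi_1\cdots\psi_{k-1}$, and $f$ commutes with $R_1\otimes R_{n-1}$. Hence $\II_n=U+R_n\theta$.

For a generator $g$ of $R_{n-1}$, the relations give $(1\otimes g)\theta=\theta(g\otimes1)+fg'$, where $g'$ can be written without using some $\psi_l$. Then $g'\in R_l\otimes R_{n-l}$, so $fg'\in U$. It follows that $(1\otimes g)\theta\equiv\theta(g\otimes1)$ modulo $U$ for all $g\in R_{n-1}$. Right multiplication by $\theta$ therefore gives a map $R_n/U'\to R_n/U$ with cokernel $\HH_n$.

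Let $b$ run over a homogeneous basis of $\HH_{n-1}$, with each $b$ in some $e(\bj)\HH_{n-1}$. The two modules above have bases
\[
\psi_k\cdots\psi_{n-1}(b\otimes y^ce(i))\qquad\text{and}\qquad\psi_{k-1}\cdots\psi_1(y^ce(i)\otimes b)\qquad(c\geq0).
\]
Multiplication by $\theta$ raises the degree of the second vector by $2\Lambda_i-\sum_lC_{ij_l}$. The resulting degree exceeds that of the first vector by $2\eta$, where $\eta=\Lambda_i-\sum_{l<k}C_{ij_l}$. So, for suitable integers $\gamma(b,i,k)$, the graded dimension of $\HH_n$ is coefficientwise at least the Laurent polynomial
\[
\sum_{b,i,k}q^{\gamma(b,i,k)}\,\frac{1-q^{2\eta}}{1-q^2}.
\]
Since $\sum_i\Lambda_i=\ell$ and $\sum_iC_{ij}=0$, its value at $q=1$ is $\sum_{b,i,k}\eta=\ell n\dim\HH_{n-1}$.
\end{proof}

\subsection{Cellularity}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:span}, the elements $A^\sigma_{\sts\stt}$ span $\HH_n^\ZZ(\underline s)$. There are $\sum_\la|\Std(\la)|^2=\ell^nn!$ of them, so they are linearly independent over $\QQ$ by Proposition \ref{prop:dim}. They therefore form a $\ZZ$-basis.

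Property $(i)$ is Proposition \ref{prop:degree}, and $(ii)$ holds by definition. For $(iii)$, let $\sts,\stt\in\Std(\la)$. We may assume that $g\in e(\bi)R_ne(\res(\sts))$. Proposition \ref{prop:straighten} gives integers $r_{\sts\stu}(g)$ such that
\[
gA_\sts-\sum_{\stu\in\Std(\la)}r_{\sts\stu}(g)A_\stu\in J_{>p(\la)}.
\]
Multiply on the right by $A_\stt^*$. By Proposition \ref{prop:span} and Lemma \ref{lem:order}, the image of the result in $\HH_n^\ZZ(\underline s)$ is a combination of basis elements of shapes $\mu\rhd_\sigma\la$. This proves the theorem over $\ZZ$, and extension of scalars gives it over $\Bbbk$.
\end{proof}

\end{document}
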